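\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\e}{\varepsilon}
\newcommand{\uv}{u^{\nu}}
\newcommand{\om}{\omega}
\newcommand{\omv}{\omega^{\nu}}
\newcommand{\thv}{\theta^{\nu}_k}
\newcommand{\dv}{d^{\nu}_k}
\newcommand{\wv}{w^{\nu}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalization in the 2D inviscid limit]{A Direct Proof of Renormalization in the 2D Inviscid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crippa and Spirito that inviscid limits of 2D Navier-Stokes flows with vorticity in $L^p$, $1<p<2$, are renormalized solutions of the Euler equations. It uses no duality, no uniqueness theorem and no auxiliary Cauchy problem.
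\end{abstract}

\maketitle

\section{Introduction}
The vorticity $\om$ and the velocity $u$ of an ideal incompressible fluid in the plane obey the Euler equations
\begin{equation}\label{eq:E}
\pt\om+u\cdot\nabla\om=0,\qquad u=K\star\om,\qquad \om(\cdot,0)=\om_0
\end{equation}
in $\R^2\times(0,T)$, where $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot-Savart kernel. We are concerned with the solutions that arise, as $\nu\to0$, from the Navier-Stokes equations
\begin{equation}\label{eq:NS}
\pt\omv+\uv\cdot\nabla\omv=\nu\Delta\omv,\qquad \uv=K\star\omv,\qquad \omv(\cdot,0)=\omv_0.
\end{equation}

Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN} observed that weak solutions of \eqref{eq:E} with vorticity in $L^p$, $p\geq2$, are renormalized in the sense of DiPerna and Lions \cite{DPL}. They asked whether inviscid limits keep this property for $1<p<2$, and Crippa and Spirito \cite{CS} proved that they do. The purpose of this note is a simpler proof of that theorem, which we state in the following form. The definitions are in Section~\ref{sec:Pre}.

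\begin{theorem}\label{teo:main}
Let $1<p<2$. Suppose that $\omv_0\in C^\infty_c(\R^2)$ converges weakly in $L^p(\R^2)$ to $\om_0$ along a sequence $\nu\to0$, and let $(\uv,\omv)$ be the smooth solution of \eqref{eq:NS}. Then there are a subsequence and a pair
$$(u,\om)\in L^{\infty}(0,T;W^{1,p}_{loc}(\R^2))\times L^{\infty}(0,T;L^{p}(\R^2))$$
such that
\begin{equation}\label{eq:conv}
\begin{aligned}
&\uv\to u&&\textrm{strongly in }L^{p}(0,T;L^{p}_{loc}(\R^2)),\\
&\omv\stackrel{*}{\rightharpoonup}\om&&\textrm{weakly* in }L^{\infty}(0,T;L^{p}(\R^2)).
\end{aligned}
\end{equation}
The limit satisfies $u=K\star\om$ almost everywhere, and $\om$ is a renormalized solution of \eqref{eq:E}.
\end{theorem}

This contains \cite[Theorem 1.1]{CS}, where $\om_0$ has compact support and the data converge strongly. (The subsequence is implicit in that statement and is extracted in its proof. On the role of the strong convergence of the data, see also \cite{W}.) Since the theorem applies to any subsequence, every inviscid limit is renormalized.

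The difficulty is that weak convergence of $\omv$ does not identify the limit of a nonlinear function $\beta(\omv)$. In \cite{CS} this is overcome by duality. One solves a backward advection-diffusion problem, passes to the limit in it, and compares $\om$ with a renormalized solution constructed separately. This requires the existence, uniqueness and duality theorems of \cite{DPL}, and a growth condition on $u$. The method was extended in \cite{CNSS} to $p=1$, a case not treated here, and it is the one presented in the recent exposition \cite[Section 2.5]{R}. Strong convergence of the vorticity was obtained later in \cite{CDE,NSW,CCS}, where for $p<2$ the renormalization of the limit is taken as known. These papers, and the related works \cite{BCC,D}, rely on auxiliary linear problems or on stochastic flows. The closest to ours is \cite{NSW}. There $\omv$ is approximated by bounded solutions of linear equations, whose limits are identified by the uniqueness theorem of \cite{DPL}.

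We use instead the explicit approximation $k\arctan(\omv/k)$. It introduces two errors: its distance from $\omv$, and a source term in its equation. The point is that the function $|s-k\arctan(s/k)|$ is convex, and its entropy inequality bounds exactly the sum of these two errors, by $Ck^{1-p}$ in $L^1$ and uniformly in $\nu$. This one estimate gives compactness in time, with no need to make sense of $u\,\om$ or to return to the velocity equation. Combined with the classical chain rule and a commutator estimate, it also gives the renormalization. The commutator estimate, on which the theorems of \cite{DPL} mentioned above are themselves built, is all that we need from transport theory, and we include its short proof.

The ingredients are not new. Taking weak limits of truncations and removing the truncation last goes back at least to DiPerna and Lions \cite{DPL2}. Feireisl \cite{F} combined this with the commutator estimate to renormalize the density of a compressible fluid, and we follow his order of limits. The smallness of the dissipation at high levels is familiar from parabolic equations with $L^1$ data \cite{BM}. Our contribution is to observe that these ideas suffice for Theorem~\ref{teo:main}.

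\section{Preliminaries}\label{sec:Pre}
Throughout, $0<T<\infty$, $1<p<2$ and $q=p/(p-1)$, so that $p<q<\infty$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$ and $f(t)$ for $f(\cdot,t)$. Convolutions act on $x$ only. For $0<\e<1$ we set $\rho_\e(x)=\e^{-2}\rho(x/\e)$, where $\rho\geq0$ is smooth, is supported in the unit ball and has integral one.

\subsection{Renormalized solutions of transport equations}
Given a divergence-free field $b\in L^1(0,T;L^1_{loc}(\R^2))$, a bounded measurable function $f$ defined for every $t\in[0,T]$, and $\varphi\in C^\infty_c(\R^2\times[0,T))$, put
\begin{equation*}
\Lambda_\varphi(b,f)=\int_0^T\!\!\int f\,(\pt\varphi+b\cdot\nabla\varphi)\,dxdt+\int f(x,0)\varphi(x,0)\,dx.
\end{equation*}
If $b$ and $f$ are $C^1$, this equals $-\iint(\pt f+b\cdot\nabla f)\varphi\,dxdt$.

\begin{definition}\label{def:ren}
A measurable function $w$ with $w(0)=w_0$ is called a renormalized solution of $\pt w+b\cdot\nabla w=0$ with datum $w_0$ if $\Lambda_\varphi(b,\beta(w))=0$ for all $\beta\in C^1(\R)\cap L^\infty(\R)$ and all $\varphi\in C^\infty_c(\R^2\times[0,T))$.
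\end{definition}

Mollifying a transport equation produces the commutator
\begin{equation}\label{eq:R}
\begin{aligned}
R_\e(b,f)&=b\cdot\nabla(\rho_\e\star f)-\dive\big(\rho_\e\star(bf)\big)\\
&=\int\nabla\rho_\e(y)\cdot\big(b(x)-b(x-y)\big)f(x-y)\,dy.
\end{aligned}
\end{equation}
The next lemma is a special case of \cite[Lemma II.1]{DPL}, written with two increments in the spirit of \cite{CET}.

\begin{lemma}\label{lem:comm}
Let $b\in W^{1,p}_{loc}(\R^2)$ be divergence-free with $\nabla b\in L^p(\R^2)$, and let $f\in L^q(\R^2)$. Then, with $C$ depending only on $\rho$,
\begin{equation*}
\|R_\e(b,f)\|_1\leq C\|\nabla b\|_p\sup_{|y|\leq\e}\|f(\cdot-y)-f\|_q.
\end{equation*}
\end{lemma}
\begin{proof}
Since $R_\e(b,1)=-\rho_\e\star\dive b=0$, we may replace $f(x-y)$ by $f(x-y)-f(x)$ in \eqref{eq:R}. Now apply H\"older's inequality in $x$, use $\|b-b(\cdot-y)\|_p\leq|y|\,\|\nabla b\|_p$, and note that $\int|y|\,|\nabla\rho_\e(y)|\,dy$ does not depend on $\e$.
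\end{proof}

\subsection{Vanishing viscosity limit}
The solution of \eqref{eq:NS} in Theorem~\ref{teo:main} is the classical one, see \cite[Chapter 3]{MB}. We use only that, for each fixed $\nu$, it is smooth on $\R^2\times[0,T]$, $\uv$ is bounded, and $\omv\in L^\infty(0,T;L^2(\R^2))$. For any $H\in C^2(\R)$ the chain rule gives
\begin{equation}\label{eq:chain}
\pt H(\omv)+\dive\big(\uv H(\omv)\big)=\nu\Delta H(\omv)-\nu H''(\omv)|\nabla\omv|^2.
\end{equation}

\begin{lemma}\label{lem:ent}
Let $H\in C^2(\R)$ satisfy $H(0)=H'(0)=0$, with $H''$ nonnegative and bounded. Then for every $t\in[0,T]$
\begin{equation*}
\int H(\omv(t))\,dx+\nu\int_0^t\!\!\int H''(\omv)|\nabla\omv|^2\,dxd\tau\leq\int H(\omv_0)\,dx.
\end{equation*}
Moreover, $\|\omv(t)\|_p\leq\|\omv_0\|_p$.
\end{lemma}
\begin{proof}
Integrate \eqref{eq:chain} over $\R^2\times(0,t)$ against $\chi(x/n)$, where $\chi\in C_c^\infty(\R^2)$, $0\leq\chi\leq1$ and $\chi(0)=1$. Since $0\leq H(s)\leq Cs^2$, the terms containing derivatives of $\chi$ are $O(1/n)$, and Fatou's lemma gives the first claim. For the second, choose $H(s)=(s^2+a^2)^{p/2}-a^p\leq|s|^p$ and let $a\downarrow0$, again by Fatou's lemma.
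\end{proof}

For $f\in L^p(\R^2)$ the field $K\star f$ is divergence-free, and the Hardy-Littlewood-Sobolev and Calder\'on-Zygmund inequalities \cite[Chapters V and II]{St} state that
\begin{equation}\label{eq:BS}
\|K\star f\|_{2p/(2-p)}+\|\nabla(K\star f)\|_p\leq C_p\|f\|_p.
\end{equation}
Hence, for every ball $B$, the map $f\mapsto K\star f$ is bounded from $L^p(\R^2)$ to $W^{1,p}(B)$. By Rellich's theorem it is compact from $L^p(\R^2)$ to $L^p(B)$.

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}
Let $M=\sup_\nu\|\omv_0\|_p<\infty$. By Lemma~\ref{lem:ent} we have $\|\omv(t)\|_p\leq M$, and by \eqref{eq:BS} the fields $\uv(t)$ are bounded in $L^p_{loc}(\R^2)$, uniformly in $t$ and $\nu$. There are four steps.

\medskip
\noindent\emph{Step 1. Truncation.}
\medskip

For each integer $k\geq1$ define
\begin{equation*}
S_k(s)=k\arctan(s/k),\qquad H_k(s)=|s-S_k(s)|=\int_0^{|s|}\frac{r^2}{k^2+r^2}\,dr.
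\end{equation*}
Then $|S_k(s)|\leq\min\{|s|,2k\}$, the function $H_k$ is $C^2$, and
\begin{equation*}
H_k''(s)=\frac{2k^2|s|}{(k^2+s^2)^2}=|S_k''(s)|,\qquad H_k(s)\leq k^{1-p}|s|^p.
\end{equation*}
The last bound holds because the integrand is at most $\min\{1,(r/k)^2\}\leq(r/k)^{p-1}$. By \eqref{eq:chain}, the function $\thv=S_k(\omv)$ satisfies
\begin{equation}\label{eq:theta}
\pt\thv+\dive(\uv\thv)=\nu\Delta\thv-\dv,\qquad \dv=\nu S_k''(\omv)|\nabla\omv|^2.
\end{equation}
Lemma~\ref{lem:ent} with $H=H_k$ now gives the key estimate: for every $t\in[0,T]$,
\begin{equation}\label{eq:key}
\|\omv(t)-\thv(t)\|_1+\int_0^t\|\dv(\tau)\|_1\,d\tau\leq M^pk^{1-p}=:\delta_k.
\end{equation}
Note that $\delta_k\to0$ as $k\to\infty$.

\medskip
\noindent\emph{Step 2. Existence of the limit.}
\medskip

Fix $k$ and $\psi\in C^\infty_c(\R^2)$. The functions $t\mapsto\int\thv\psi\,dx$ are uniformly bounded. By \eqref{eq:theta} their derivatives are
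\begin{equation*}
\int\thv\,(\uv\cdot\nabla\psi+\nu\Delta\psi)\,dx-\int\dv\,\psi\,dx,
\end{equation*}
and these are bounded in $L^1(0,T)$ uniformly in $\nu$, by $|\thv|\leq2k$ and \eqref{eq:key}. Helly's selection theorem says that a uniformly bounded sequence of functions on $[0,T]$ with uniformly bounded variation has a subsequence converging at every point. By a diagonal argument, one subsequence works for all $k$ and all $\psi$ in a countable subset of $C_c^\infty(\R^2)$ that is dense in $L^q(\R^2)$.

Along this subsequence $\int\omv(t)\psi\,dx$ converges as well, because for every $k$ it lies within $\delta_k\|\psi\|_\infty$ of $\int\thv(t)\psi\,dx$. In view of the $L^p$ bounds, for every $t\in[0,T]$ we obtain limits
\begin{equation}\label{eq:weak}
\omv(t)\rightharpoonup\om(t),\qquad\thv(t)\rightharpoonup\theta_k(t)\qquad\textrm{weakly in }L^p(\R^2),
\end{equation}
with $\om(0)=\om_0$. Since $|\thv|\leq2k$, the second convergence is also weak* in $L^\infty(\R^2)$. The limits are weakly measurable in $t$ with values in a separable space, so they can be taken jointly measurable in $(x,t)$. By lower semicontinuity,
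\begin{equation}\label{eq:lim}
\|\om(t)\|_p,\ \|\theta_k(t)\|_p\leq M,\qquad\|\theta_k(t)\|_\infty\leq2k,\qquad\|\om(t)-\theta_k(t)\|_1\leq\delta_k.
\end{equation}

Define $u=K\star\om$. By \eqref{eq:BS}, $u\in L^\infty(0,T;W^{1,p}_{loc}(\R^2))$ and $\|\nabla u(t)\|_p\leq C_pM$. By the compactness of $f\mapsto K\star f$, we have $\uv(t)\to u(t)$ in $L^p_{loc}(\R^2)$ for every $t$. Both statements in \eqref{eq:conv} now follow by dominated convergence in $t$.

\medskip
\noindent\emph{Step 3. An approximate chain rule.}
\medskip

Fix $\beta\in C^1_c(\R)$, a ball $B$ and $\varphi\in C^\infty_c(B\times[0,T))$, and let $A=\|\beta'\|_{L^\infty}\|\varphi\|_{L^\infty}$. In this step $k$ and $\e$ are fixed too. By \eqref{eq:theta}, the smooth function $\wv=\rho_\e\star\thv$ satisfies
\begin{equation*}
\pt\wv+\uv\cdot\nabla\wv=R_\e(\uv,\thv)+\nu\Delta\wv-\rho_\e\star\dv.
\end{equation*}
Multiply by $\beta'(\wv)\varphi$ and integrate. Using $|\Delta\wv|\leq2k\|\Delta\rho_\e\|_1$ and \eqref{eq:key}, we find
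\begin{equation}\label{eq:appr}
\big|\Lambda_\varphi(\uv,\beta(\wv))\big|\leq A\Big(\|R_\e(\uv,\thv)\|_{L^1(B\times(0,T))}+C\nu k\e^{-2}+\delta_k\Big),
\end{equation}
where $C$ depends only on $\rho$, $B$ and $T$.

Let $\nu\to0$. By \eqref{eq:weak}, $\wv\to\rho_\e\star\theta_k$ at every point of $\R^2\times[0,T]$. Since $\beta$ is bounded and $\uv\to u$ in $L^1(B\times(0,T))$, we can pass to the limit on the left of \eqref{eq:appr}. On the right, write
\begin{equation*}
R_\e(\uv,\thv)-R_\e(u,\theta_k)=R_\e(\uv-u,\thv)+R_\e(u,\thv-\theta_k),
\end{equation*}
and note that \eqref{eq:R} gives the pointwise bound
\begin{equation*}
|R_\e(b,f)|\leq\|f\|_\infty\big(\|\nabla\rho_\e\|_1\,|b|+|\nabla\rho_\e|\star|b|\big).
\end{equation*}
The first term tends to zero in $L^1(B\times(0,T))$ by this bound and \eqref{eq:conv}. At almost every $(x,t)$, the second term is the integral of $\thv(t)-\theta_k(t)$ against a fixed $L^1$ function, so it tends to zero. By the same bound and dominated convergence, it also tends to zero in $L^1(B\times(0,T))$. Therefore
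\begin{equation}\label{eq:appr2}
\big|\Lambda_\varphi(u,\beta(\rho_\e\star\theta_k))\big|\leq A\Big(\int_0^T\|R_\e(u(t),\theta_k(t))\|_1\,dt+\delta_k\Big).
\end{equation}

\medskip
\noindent\emph{Step 4. Renormalization.}
\medskip

By dominated convergence, $\Lambda_\varphi(u,f_n)\to\Lambda_\varphi(u,f)$ whenever the $f_n$ are uniformly bounded and $f_n(t)\to f(t)$ in measure for every $t\in[0,T]$. We use this three times.

First let $\e\to0$ in \eqref{eq:appr2}. By \eqref{eq:lim} and $p<q$, the functions $\theta_k(t)$ are bounded in $L^q(\R^2)$ uniformly in $t$. Hence the integral on the right tends to zero, by Lemma~\ref{lem:comm}, the continuity of translations in $L^q(\R^2)$ and dominated convergence in $t$. Since $\rho_\e\star\theta_k(t)\to\theta_k(t)$ in $L^p(\R^2)$ for every $t$, we get
\begin{equation*}
\big|\Lambda_\varphi(u,\beta(\theta_k))\big|\leq A\,\delta_k.
\end{equation*}
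Next let $k\to\infty$. The constant $A$ does not depend on $k$, and $\theta_k(t)\to\om(t)$ in measure for every $t$ by \eqref{eq:lim}. Thus
\begin{equation*}
\Lambda_\varphi(u,\beta(\om))=0.
\end{equation*}
Finally, given $\beta\in C^1(\R)\cap L^\infty(\R)$, apply this to uniformly bounded functions $\beta_n\in C^1_c(\R)$ that agree with $\beta$ on $[-n,n]$, and let $n\to\infty$. As $\varphi$ is arbitrary and $\om(0)=\om_0$, the limit $\om$ is a renormalized solution of \eqref{eq:E}. \qed

\begin{thebibliography}{99}

\bibitem{BM} D. Blanchard and F. Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 1137--1152.

\bibitem{BCC} P. Bonicatto, G. Ciampa and G. Crippa, \emph{On the advection-diffusion equation with rough coefficients: weak solutions and vanishing viscosity}, arXiv:2107.03659.

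\bibitem{CCS} G. Ciampa, G. Crippa and S. Spirito, \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 295--326.

\bibitem{CDE} P. Constantin, T. D. Drivas and T. M. Elgindi, \emph{Inviscid limit of vorticity distributions in the Yudovich class}, Comm. Pure Appl. Math. \textbf{75} (2022), 60--82.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CNSS} G. Crippa, C. Nobili, C. Seis and S. Spirito, \emph{Eulerian and Lagrangian solutions to the continuity and Euler equations with $L^1$ vorticity}, SIAM J. Math. Anal. \textbf{49} (2017), 3973--3998.

\bibitem{CS} G. Crippa and S. Spirito, \emph{Renormalized solutions of the 2D Euler equations}, Comm. Math. Phys. \textbf{339} (2015), 191--198; arXiv:1410.3309.

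\bibitem{D} J. Demmel, \emph{2D Navier-Stokes with viscosity-dependent Navier slip: strong convergence for unbounded initial velocity}, arXiv:2611.05212.

\bibitem{DPL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DPL2} R. J. DiPerna and P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. \textbf{130} (1989), 321--366.

\bibitem{F} E. Feireisl, \emph{On compactness of solutions to the compressible isentropic Navier-Stokes equations when the density is not square integrable}, Comment. Math. Univ. Carolin. \textbf{42} (2001), 83--98.

\bibitem{LMN} M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, \emph{Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence}, Arch. Ration. Mech. Anal. \textbf{179} (2006), 353--387.

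\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{NSW} H. J. Nussenzveig Lopes, C. Seis and E. Wiedemann, \emph{On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity}, Nonlinearity \textbf{34} (2021), 3112--3121.

\bibitem{R} F. Rudolph, \emph{Transport by rough vector fields}, arXiv:2610.33993.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{W} R. Wagner, \emph{Vanishing of long time average $p$-enstrophy dissipation rate in the inviscid limit of the 2D damped Navier-Stokes equations}, arXiv:2306.05081.

\end{thebibliography}

\end{document}
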